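# Optimal sustainable entanglement of two driven qubits collectively interacting with a vacuum reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two identical two-level atoms that decay collectively into the vacuum, and we optimize their entanglement over all Hamiltonians, including the dipole-dipole interaction. Let $s$ be the subradiant decay rate in units of the single-atom rate. The largest concurrence that can be sustained on average is shown to be $1-\sqrt{2s}+O(s)$, and the largest singlet fraction to be $1-\sqrt{s}+O(s)$. Both are reached by a cycle of two gates. For close atoms in free space the gates can be made from laser pulses and the dipole-dipole interaction, and the optimal concurrence falls linearly with the distance, with an explicit slope. The leading behaviour of the best steady state of a time-independent Hamiltonian is also determined. Its singlet-fraction deficit is larger by a factor $\sqrt2$, and its concurrence deficit by a factor between $1.55$ and $1.74$.

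## 1. Introduction

Spontaneous emission usually destroys entanglement, but it can also create it when two atoms radiate into the same modes. Since the undriven atoms end in their ground state, lasting entanglement requires a drive. It is natural to ask which drive is best and how much entanglement it can maintain.

Castaños [1] obtained the steady state of two resonantly driven atoms in two configurations, with one atom driven or with both driven equally, and found the first much more effective. The dipole-dipole interaction was neglected there. Other drives have been studied for non-identical emitters [2,3] and for waveguides, where ideal collective decay admits pure steady states arbitrarily close to the singlet [4,5]. The effect of loss on such schemes has been analysed [6,7], they have been realized experimentally [8], and their preparation has been accelerated with shaped pulses [9]. These works optimize within particular families of Hamiltonians.

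Two earlier works give limits for arbitrary Hamiltonians. Sauer, Gneiting and Buchleitner [10] characterized the states that a given dissipator allows one to stabilize, and introduced cycles that jump between two states. For two *independently* decaying qubits they found numerically that the optimal concurrence is $1/2$ and that periodic driving does not improve it. Pocklington and Clerk [11] proved that the relaxation towards a *pure* steady state must slow down as it approaches maximal entanglement. Balancing this slow relaxation against a loss rate $s$ suggests an error of order $\sqrt s$. However, their theorem does not cover the mixed states produced by loss, nor arbitrary time-dependent drives.

In this article we solve the optimization over all Hamiltonians to leading order in $s$. Let $\beta=1-s$ be the ratio of the cross-damping rate to the single-atom rate. For every $0\le\beta<1$, the largest long-time average $\bar C$ of the concurrence satisfies

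$$
1-\sqrt{2s}\ \le\ \frac{1}{1+\sqrt{1-\beta^2}}\ \le\ \bar C\ \le\ 1-\sqrt{2s}+4s . \tag{1}
$$

The largest steady-state concurrence is

$$
C^{ST}=1-\sqrt{2Ks}+o(\sqrt s),\qquad 1+\sqrt2\le K\le 3, \tag{2}
$$

where $K$ is the minimum of an explicit three-level problem. Thus, for strongly collective decay, pulses outperform every time-independent Hamiltonian.

We use three known ideas: following the eigenvalues of the density operator [12], the trace conditions and two-point cycles of [10], and the commutator identity behind the result of [11]. The main new ingredient is inequality (16), which bounds the growth of the largest eigenvalue in terms of the entanglement of its eigenvector.

Section 2 collects the required properties of the entanglement measures. Section 3 describes the system and derives (16). Section 4 treats time-dependent Hamiltonians and Section 5 time-independent ones. Section 6 contains the conclusions.

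## 2. Quantifying entanglement in two qubit systems

Let $|\pm\rangle$ be the excited and ground states of one atom. We write the triplet-singlet basis as

$$
|e\rangle=|{+}{+}\rangle,\qquad |g\rangle=|{-}{-}\rangle,\qquad |T\rangle=\frac{|{+}{-}\rangle+|{-}{+}\rangle}{\sqrt2},\qquad |S\rangle=\frac{|{+}{-}\rangle-|{-}{+}\rangle}{\sqrt2},
$$

and denote the corresponding populations by $p_e,p_g,p_T,p_S$.

Write $\rho=XX^\dagger$ in the product basis and put $Y=\sigma_y\otimes\sigma_y$. Let $\tau_1\ge\dots\ge\tau_4$ be the singular values of $X^{\mathsf T}YX$. The concurrence is [13]

$$
C(\rho)=\max\{0,\ 2\tau_1-N(\rho)\},\qquad N(\rho)=\tau_1+\tau_2+\tau_3+\tau_4 . \tag{3}
$$

The singlet fraction $f(\rho)$ is the largest overlap of $\rho$ with a maximally entangled state. We treat both measures together by setting $E_1=C$ and $E_{1/2}=f$. For $k\in\{1,1/2\}$, the function $E_k$ is continuous, convex and homogeneous on positive operators, and it does not exceed the largest eigenvalue. A pure state of concurrence $c$ has $E_k=1-k(1-c)$.

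Let $\lambda$ be the largest eigenvalue of $\rho$. When $\lambda>1/2$ we write

$$
\rho=\lambda|\psi\rangle\langle\psi|+\epsilon\chi,\qquad \epsilon=1-\lambda,\qquad\delta=\lambda-\epsilon,\qquad c=C(\psi),\qquad d=1-c, \tag{4}
$$

where $\chi$ is a density operator with $\chi|\psi\rangle=0$. The operator $\rho-\delta|\psi\rangle\langle\psi|$ is positive and has largest eigenvalue $\epsilon$. Hence

$$
E_k(\rho)\le\delta(1-kd)+\epsilon=\lambda-k\delta d . \tag{5}
$$

We also need the lower bounds

$$
C\ge|p_S-p_T|-2\sqrt{p_gp_e},\qquad f\ge\max\{p_S,\ p_g/2\}. \tag{6}
$$

The second is immediate. For the first, average $\rho$ with its conjugate by $\sigma_z\otimes\sigma_z$. This does not increase $C$ and gives an $X$-state, whose concurrence is at least $2|\langle{+}{-}|\rho|{-}{+}\rangle|-2\sqrt{p_gp_e}$ [14].

Finally, for small $\epsilon$ and $d$,

$$
C(\rho)=1-d-\epsilon\,[1+N(\chi)]+O(\epsilon d). \tag{7}
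$$

To see this, take as columns of $X$ the eigenvectors of $\rho$, multiplied by the square roots of their eigenvalues. With a suitable phase for $\psi$,

$$
X^{\mathsf T}YX=\begin{pmatrix}\lambda c&b^{\mathsf T}\\ b&B\end{pmatrix},\qquad \|b\|^2\le\epsilon(1-c^2),\qquad \|B\|\le\epsilon,\qquad\|B\|_1=\epsilon N(\chi).
$$

Then $\lambda c\le\tau_1\le\lambda c+\|b\|^2/(\lambda c-\epsilon)$. Removing the off-diagonal blocks cannot increase the trace norm, so $N(\rho)\ge\lambda c+\|B\|_1$. Conversely, the matrix is the sum of a rank-one matrix of norm $\lambda c+\|b\|^2/(\lambda c)$ and of the lower block $B-bb^{\mathsf T}/(\lambda c)$. Hence $N(\rho)\le\lambda c+\|B\|_1+2\|b\|^2/(\lambda c)$. Substituting in (3) gives (7).

## 3. Two arbitrarily driven qubits collectively interacting with a vacuum reservoir

We set $\hbar$ and the single-atom emission rate equal to one, and let $\sigma_j$ be the lowering operator of atom $j$. The master equation [1,15] is

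$$
\dot\rho=-i[H(t),\rho]+\mathcal D(\rho),\qquad \mathcal D=a\,\mathcal D_++s\,\mathcal D_-,\qquad a=1+\beta,\quad s=1-\beta . \tag{8}
$$

Here $\mathcal D_\pm(\rho)=L_\pm\rho L_\pm^\dagger-\frac12\{L_\pm^\dagger L_\pm,\rho\}$, with

$$
L_+=\frac{\sigma_1+\sigma_2}{\sqrt2}=|g\rangle\langle T|+|T\rangle\langle e|,\qquad L_-=\frac{\sigma_1-\sigma_2}{\sqrt2}=|g\rangle\langle S|-|S\rangle\langle e| . \tag{9}
$$

In the notation of [1], $\beta=\frac32F_{12}$. A sign or phase of the cross-damping rate can be removed by a local rotation, so we take $0\le\beta<1$. The Hamiltonian is any locally bounded measurable Hermitian matrix function. It may contain drives, detunings, the dipole-dipole interaction and any other coupling.

The quantities to be determined are

$$
\bar E_k=\sup_{H(\cdot),\,\rho(0)}\ \limsup_{t\to\infty}\frac1t\int_0^tE_k(\rho(t'))\,dt',\qquad E_k^{ST}=\sup E_k(\rho^{ST}). \tag{10}
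$$

The second supremum runs over the steady states of all time-independent Hamiltonians.

Suppose that $\lambda>1/2$, so that this eigenvalue is simple. Then $\dot\lambda=\langle\psi|\mathcal D(\rho)|\psi\rangle$ almost everywhere, whatever the Hamiltonian. With expectation values taken in $\psi$, define

$$
v(L)=\langle L^\dagger L\rangle-|\langle L\rangle|^2,\qquad v_+=v(L_+),\qquad V=a\,v(L_+)+s\,v(L_-).
$$

Inserting (4) we obtain

$$
\dot\lambda=\epsilon\left[a\langle L_+\chi L_+^\dagger\rangle+s\langle L_-\chi L_-^\dagger\rangle\right]-\lambda V. \tag{11}
$$

Since $\chi\le\mathbb I-|\psi\rangle\langle\psi|$, we have $\langle L_\pm\chi L_\pm^\dagger\rangle\le v(L_\pm^\dagger)=v(L_\pm)+z$, where

$$
z=\langle[L_\pm,L_\pm^\dagger]\rangle=1-n_1-n_2=|\psi_g|^2-|\psi_e|^2,\qquad n_j=\langle\sigma_j^\dagger\sigma_j\rangle .
$$

As $a+s=2$, it follows that

$$
\dot\lambda\le2\epsilon z-\delta V. \tag{12}
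$$

We now relate $V$ and $z$ to the entanglement of $\psi$. Each reduced state of $\psi$ has determinant $c^2/4$, so

$$
|\langle\sigma_j\rangle|^2=n_j(1-n_j)-c^2/4,\qquad v(\sigma_j)=n_j^2+c^2/4. \tag{13}
$$

Therefore $v(\sigma_1)+v(\sigma_2)\ge\frac12[(1-z)^2+c^2]\ge c-z$, and

$$
V=s\,[v(\sigma_1)+v(\sigma_2)]+2\beta v_+\ \ge\ s(c-z)+2\beta v_+ . \tag{14}
$$

The second relation is

$$
z\le d+2\sqrt{d\,v_+}. \tag{15}
$$

To prove it, write $|\psi\rangle=\cos\alpha|00\rangle+\sin\alpha|11\rangle$ in Schmidt bases, with $0\le\alpha\le\pi/4$. Then $\sqrt d=\cos\alpha-\sin\alpha$. Let $h_j=|\langle0|-\rangle|^2$ for atom $j$. We have

$$
|\langle0|\sigma_j|1\rangle|=h_j,\qquad |\langle1|\sigma_j|0\rangle|=1-h_j,\qquad z=(h_1+h_2-1)\cos2\alpha .
$$

The components of $(\sigma_1+\sigma_2)|\psi\rangle$ along $|01\rangle$ and $|10\rangle$ have moduli at least $h_1\sin\alpha-(1-h_2)\cos\alpha$ and $h_2\sin\alpha-(1-h_1)\cos\alpha$. Both vectors are orthogonal to $\psi$, so $2\sqrt{v_+}$ is at least the sum of these moduli:

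$$
2\sqrt{v_+}\ \ge\ (h_1+h_2-1)(\cos\alpha+\sin\alpha)-(\cos\alpha-\sin\alpha).
$$

Multiplication by $\cos\alpha-\sin\alpha$ gives (15).

Now let $\beta>0$. Substitute (14) in (12), note that $2\epsilon+s\delta=1-\beta\delta\geq0$, and use (15):

$$
\dot\lambda\le-s\delta c+(1-\beta\delta)\left(d+2\sqrt{d\,v_+}\right)-2\beta\delta v_+ .
$$

Maximizing the right-hand side over $\sqrt{v_+}$, we arrive at

$$
\dot\lambda\le R\,d-s\delta,\qquad R=s\delta+\frac{1-\beta^2\delta^2}{2\beta\delta}. \tag{16}
$$

Thus a maximally entangled eigenvector always loses weight. The weight can be recovered only while the eigenvector is less entangled, and at a rate at most proportional to its concurrence deficit $d$.

## 4. $H=H(t)$

In this section we establish three statements. First, for every Hamiltonian, initial state and time $t>0$,

$$
\frac1t\int_0^tE_k\,dt'\le U_k+\frac{k\,\operatorname{artanh}\beta}{t},\qquad U_k=1-\sqrt{2ks}+(1+3k)s . \tag{17}
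$$

Second, for every $0\le\beta<1$,

$$
\bar C\ge\frac1{1+\sqrt{1-\beta^2}} . \tag{18}
$$

Third, as $s\to0$,

$$
\bar C=1-\sqrt{2s}+O(s),\qquad \bar f=1-\sqrt s+O(s). \tag{19}
$$

Equation (1) follows from (17), (18) and $1-\beta^2\le2s$. For example, it gives $0.957\le\bar C\le0.960$ when $\beta=0.999$.

*The upper bound.* We may assume $s\le5/6$, since otherwise $U_k>1$. Define $\Phi(\lambda)=0$ for $\lambda\le1/2$, and $\Phi'(\lambda)=k\delta/R$ for $\lambda>1/2$. This function is continuously differentiable and non-decreasing, and

$$
\Phi(1)\le k\int_0^1\frac{\beta\delta^2\,d\delta}{1-\beta^2\delta^2}\le k\operatorname{artanh}\beta .
$$

For $\lambda>1/2$, the terms containing $d$ cancel between (5) and (16):

$$
E_k+\frac{d\Phi}{dt}\le1-\epsilon-\frac{ks\delta^2}{R}.
$$

From $1-\beta\delta\le2\epsilon+s$ we get $R\le2(\epsilon+s)/(\beta\delta)$. Moreover, $\delta^3\ge1-6\epsilon$, and $\beta(1+6s)\ge1$ because $s\le5/6$. Therefore

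$$
\epsilon+\frac{ks\delta^2}{R}\ \ge\ \epsilon+\frac{k\beta s(1-6\epsilon)}{2(\epsilon+s)}\ \ge\ (\epsilon+s)+\frac{ks}{2(\epsilon+s)}-(1+3k)s\ \ge\ 1-U_k .
$$

For $\lambda\le1/2$ we have $\Phi'=0$ and $E_k\le1/2<U_k$. Hence, almost everywhere,

$$
E_k+\frac{d\Phi}{dt}\le U_k, \tag{20}
$$

and integration gives (17).

With $\Phi$ and $U_k$ held fixed, (20) is an inequality valid for all states, and it is affine in the dissipator. By local unitary symmetry it also holds with $-\beta$ in place of $\beta$, and hence for all intermediate values. Thus the bound obtained for one value of $s$ applies to every larger value as well.

*A two-gate cycle.* Let $W$ be the permutation

$$
|S\rangle\to|g\rangle,\qquad|g\rangle\to|T\rangle,\qquad|T\rangle\to|S\rangle,\qquad|e\rangle\to|e\rangle .
$$

One cycle consists of $W$, a *pumping* interval of length $t_2$, $W^\dagger$, and a *storage* interval of length $t_1$. During pumping, the singlet population is kept in the ground state. The population that had been lost from the singlet is placed in $|T\rangle$, from where it decays rapidly and joins the rest.

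In both intervals the Hamiltonian is only the dipole-dipole interaction $J(\sigma_1^\dagger\sigma_2+\sigma_2^\dagger\sigma_1)$, with any real $J$. It is diagonal in the triplet-singlet basis, so the populations obey

$$
\dot p_e=-2p_e,\qquad\dot p_T=a(p_e-p_T),\qquad\dot p_S=s(p_e-p_S),\qquad\dot p_g=ap_T+sp_S . \tag{21}
$$

Suppose that each gate lasts a time $t_0$, and that its output differs from the ideal one by at most $\xi$ in trace norm. Since $\|\mathcal D(\rho)\|_1\le4$, Duhamel's formula gives $\xi\le4t_0$ whenever the Hamiltonian alone would generate the gate exactly.

Let $q_S,q_g,q_T,q_e$ be the populations of $\rho$ during storage and of $W^\dagger\rho W$ during pumping. A gate changes this vector by at most $\xi$ in the $\ell^1$ norm. Put $m=q_T+2q_e$. From (21),

$$
\begin{aligned}
\text{storage:}&\quad \dot q_S=-sq_S+sq_e, &\quad \dot m&\le-m,\\
\text{pumping:}&\quad \dot q_S=a(1-q_S-q_T-q_e)+sq_T, &\quad \dot m&\le0 .
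\end{aligned} \tag{22}
$$

It follows that $\limsup m\le4\xi/(1-e^{-t_1})$ for every initial state.

To prove (18), first let $t_0\to0$ with $t_1,t_2$ fixed. At long times $m$ tends to zero, and $q_S$ approaches the periodic solution of $\dot q_S=-sq_S$ and $\dot q_S=a(1-q_S)$ in alternation, because the one-cycle map is a contraction. Next let $t_1,t_2\to0$ with

$$
\frac{t_2}{t_1+t_2}=\varphi=\frac{\sqrt s}{\sqrt a+\sqrt s}.
$$

The periodic solution tends uniformly to $a\varphi/[a\varphi+s(1-\varphi)]=1-\varphi$. By (6), the limiting concurrence is at least $1-\varphi$ during storage and at least $\varphi$ during pumping. Its average is therefore at least

$$
(1-\varphi)^2+\varphi^2=\frac{a+s}{(\sqrt a+\sqrt s)^2}=\frac1{1+\sqrt{1-\beta^2}} .
$$

To prove (19), we show that gates of finite speed suffice. Assume $t_0,\xi=O(s^{3/2})$, and choose $t_1=1$ and $t_2=\sqrt{s/(2k)}$. Then $m=O(s^{3/2})$ at long times. By (22), the quantity $u=1-q_S$ increases by at most $s$ during storage and satisfies $\dot u\le-a(u-m)$ during pumping. Its values in successive cycles obey

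$$
u_{n+1}\le e^{-at_2}u_n+s+O(s^{3/2}).
$$

At long times we thus have $u\le\sqrt{ks/2}+O(s)$ throughout the cycle. During storage $\sqrt{q_gq_e}=O(s)$, so (6) gives $E_k\ge1-u-O(s)$. During pumping $E_k\ge(1-k)(1-u)$. The long-time average is at least

$$
\left(1-\sqrt{ks/2}-O(s)\right)\frac{1+(1-k)t_2}{1+t_2+2t_0}=1-\sqrt{2ks}-O(s).
$$

Together with (17), this proves (19).

*Atoms in free space.* We now allow only the Hamiltonians

$$
H(t)=J(\sigma_1^\dagger\sigma_2+\sigma_2^\dagger\sigma_1)-\sum_{j=1}^2\left[G_j(t)\sigma_j^\dagger+G_j^*(t)\sigma_j\right], \tag{23}
$$

where the laser amplitudes $G_j(t)$ are arbitrary. Let $x=\omega_A|\mathbf r_1-\mathbf r_2|/c_0$, with $\omega_A$ the transition frequency and $c_0$ the speed of light. Let $\nu$ be the squared sine of the angle between the dipoles and the interatomic axis. For small $x$, the standard coefficients [15] are

$$
s=\frac{1+\nu}{10}x^2+O(x^4),\qquad J=\frac{3(3\nu-2)}{4x^3}+O(x^{-1}).
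$$

Hence $1/|J|=O(s^{3/2})$ unless $\nu=2/3$.

Short laser pulses generate all local rotations. The interaction in (23) equals $\frac J2(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y)$, and conjugation by $\sigma_x$ on one atom reverses its second term. Two intervals of total length $2\theta/|J|$ and local rotations therefore produce any of the gates $\exp(\pm i\theta\sigma_\mu\otimes\sigma_\mu)$, $\mu=x,y,z$. Up to local rotations and a phase, every two-qubit unitary is a product of three such gates with $\theta\le\pi/4$ [16].

So $W$ and $W^\dagger$ each require an interaction time of at most $3\pi/(2|J|)$ and a bounded number of pulses. If the pulses last $J^{-2}$ in total, the interaction during them causes an error $O(1/|J|)$. Thus $t_0,\xi=O(s^{3/2})$, as was assumed above. For fixed $\nu\ne2/3$, the optima over all laser fields are consequently

$$
\bar C=1-\sqrt{\frac{1+\nu}{5}}\;x+O(x^2),\qquad \bar f=1-\sqrt{\frac{1+\nu}{10}}\;x+O(x^2). \tag{24}
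$$

By (17), no additional Hamiltonian could improve these slopes.

The bound (17) also applies to identical qubits in a waveguide, since the coherent part of the photon exchange can be absorbed in $H$. For instance, a one-way link of power transmission $\eta$ has $\beta=\sqrt\eta$. As $\eta\to1$, no drive can then sustain a concurrence above $1-\sqrt{1-\eta}+O(1-\eta)$.

## 5. $H(t)=H(0)$

We turn to steady states. This case includes every monochromatic drive, viewed in the frame rotating with the laser, and in particular both configurations of [1].

Let $\mathcal S$ be the compact set of density operators $\chi$ on the triplet space, spanned by $|g\rangle,|T\rangle,|e\rangle$, that satisfy

$$
\operatorname{Tr}[\chi\,\mathcal D_+(\chi)]=\operatorname{Tr}[\chi^2\,\mathcal D_+(\chi)]=0. \tag{25}
$$

These are the trace conditions of [10] for the dissipator $\mathcal D_+$. Write $w=\langle T|\chi|T\rangle$ and define

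$$
K=\min_{\chi\in\mathcal S,\ w>0}\frac{1+N(\chi)}{w}. \tag{26}
$$

We will show that $1+\sqrt2\le K\le3$ and that, as $s\to0$,

$$
f^{ST}=1-\sqrt{2s}+o(\sqrt s),\qquad C^{ST}=1-\sqrt{2Ks}+o(\sqrt s). \tag{27}
$$

*The constant $K$.* Written out, the first condition in (25) reads

$$
w(1-2w)=\chi_{ee}^2+|\chi_{ge}|^2+|\chi_{Te}|^2+|\chi_{gT}-\chi_{Te}|^2 . \tag{28}
$$

In particular $w\le1/2$ on $\mathcal S$. The state $\chi_0=\frac12(|g\rangle\langle g|+|T\rangle\langle T|)$ belongs to $\mathcal S$ and has $w=N=1/2$. Hence $K\le3$, and the minimum in (26) exists by compactness.

The vector $y=\chi|T\rangle/\sqrt w$ is the image of a unit vector under $\sqrt\chi$. Therefore

$$
N(\chi)\ge|y^{\mathsf T}Yy|\ge w-2|\chi_{gT}||\chi_{Te}|/w .
$$

For real $A,B$ one has $2AB\le(1+\sqrt2)[(A-B)^2+B^2]$. With (28) this gives

$$
1+N\ge(3+2\sqrt2)w-\sqrt2 .
$$

Adding $\sqrt2(1+N)\ge\sqrt2$, we find $K\ge1+\sqrt2$.

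*The upper bounds in (27).* It suffices to consider a sequence of steady states with $s\to0$ and $1-E_k=O(\sqrt s)$. By (5), $\epsilon$ and $d$ are $O(\sqrt s)$. Setting $\dot\lambda=0$ in (12), and using (15) and $V\ge2\beta v_+$, we obtain

$$
\delta V\le2\epsilon d+4\epsilon\sqrt{dV/(2\beta)} .
$$

Hence $V=O(\epsilon d)$ and $v_+=O(s)$. Equations (15) and (14) then give

$$
z\le d+O(s^{3/4}),\qquad V\ge s\,(1-o(1)). \tag{29}
$$

In particular $\epsilon>0$.

Next we locate $\psi$. By (13), $|\langle L_+\rangle|^2\le d$, so that

$$
|\psi_T|^2+|\psi_e|^2=v_++|\langle L_+\rangle|^2=O(\sqrt s).
$$

Also $|\psi_g|^2=z+|\psi_e|^2=O(\sqrt s)$. Thus $\psi\to|S\rangle$ up to a phase, and $\langle L_+\rangle=\psi_g^*\psi_T+\psi_T^*\psi_e=o(|\psi_T|)$. Using the last display again,

$$
|\psi_T|^2+|\psi_e|^2=O(s),\qquad|\psi_g|^2\le d+o(\sqrt s). \tag{30}
$$

Pass to a subsequence along which $\chi\to\chi_*$. Since $\chi|\psi\rangle=0$, the limit is supported on the triplet space. The operators $\chi^n$ commute with $\rho$, so stationarity implies

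$$
0=\epsilon\operatorname{Tr}[\chi^n\mathcal D(\chi)]+\lambda\operatorname{Tr}[\chi^n\mathcal D(|\psi\rangle\langle\psi|)],\qquad n=1,2 .
$$

The last trace lies between $0$ and $V=O(\epsilon d)$. Dividing by $\epsilon$ shows that $\chi_*\in\mathcal S$.

Put $w=\langle T|\chi_*|T\rangle$. Since $L_+^\dagger|\psi\rangle=\psi_g|T\rangle+\psi_T|e\rangle$, equations (11) and (30) give $\lambda V\le2w\epsilon d+o(s)$. With (29),

$$
2w\epsilon d\ge s\,(1-o(1)). \tag{31}
$$

It follows from (5) and $w\le1/2$ that

$$
1-f\ge\epsilon+\tfrac12\delta d\ge\sqrt{2\delta\epsilon d}\ge\sqrt{2s}\,(1-o(1)).
$$

It follows from (7) that

$$
1-C\ge2\sqrt{\epsilon d\,[1+N(\chi_*)]}-o(\sqrt s)\ge\sqrt{2Ks}-o(\sqrt s).
$$

Every subsequence has a further subsequence of this kind, so the upper bounds are proved.

*Attainment.* Fix $\chi_*\in\mathcal S$ with $w>0$. It has at most three distinct eigenvalues. Hence (25) and $\operatorname{Tr}\mathcal D_+(\chi_*)=0$ imply that $\mathcal D_+(\chi_*)$ has zero trace on each eigenspace. A traceless Hermitian matrix has zero diagonal in some orthonormal basis. We can therefore choose an eigenbasis $u_1,u_2,u_3$ of $\chi_*$ in which $\mathcal D_+(\chi_*)$ has zero diagonal.

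This means that the eigenvalues of $\chi_*$ form a stationary distribution of the Markov chain with rates $|\langle u_i|L_+|u_j\rangle|^2$ from $j$ to $i$. That distribution is unique. Indeed, each closed class spans an $L_+$-invariant subspace of the triplet space, every such subspace contains $|g\rangle$, and so there cannot be two disjoint closed classes.

Let $Q$ be the rotation in the plane of $|S\rangle$ and $|g\rangle$ for which

$$
|\psi\rangle=Q|S\rangle=\cos\theta|S\rangle+\sin\theta|g\rangle,\qquad d=\sin^2\theta=\kappa\sqrt s ,
$$

with $\kappa>0$ fixed. Take $H=\Omega H_0$, where $H_0$ has distinct eigenvalues and eigenvectors $\psi,Qu_1,Qu_2,Qu_3$. For fixed $s$, let $\rho$ be a limit point of steady states as $\Omega\to\infty$. By continuity $E_k^{ST}\ge E_k(\rho)$. Moreover, $\rho$ commutes with $H_0$, and $\mathcal D(\rho)$ has zero diagonal in the eigenbasis of $H_0$.

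Write $\rho=\lambda|\psi\rangle\langle\psi|+\epsilon\chi$, with $\chi$ diagonal in the vectors $Qu_j$. We have $L_+|\psi\rangle=0$, $L_+^\dagger|\psi\rangle=\sin\theta|T\rangle$ and $V=s\cos^4\theta$. The diagonal equation for $\psi$ is

$$
\lambda s\cos^4\theta=\epsilon\left[a\,d\,\chi_{TT}+O(s)\right]. \tag{32}
$$

Hence $\epsilon>0$ and $\lambda V/\epsilon\to0$ as $s\to0$. After division by $\epsilon$, the other three diagonal equations tend to the stationarity equations of the chain. By uniqueness $\chi\to\chi_*$. Then (32) shows that $\epsilon\to0$ and that $2w\epsilon d=s(1+o(1))$.

For the concurrence, take a minimizer of (26) and $\kappa=\sqrt{K/2}$. Equation (7) gives $1-C=\sqrt{2Ks}+o(\sqrt s)$. For the singlet fraction, take $\chi_*=\chi_0$ and $\kappa=\sqrt2$. Then $f\ge\lambda(1-d/2)=1-\sqrt{2s}+o(\sqrt s)$. This completes the proof of (27).

The comparison with Section 4 has a simple interpretation. The entangled state is refilled by decay from $|T\rangle$. In a steady state, (28) allows at most half of the remaining population to be in that level, whereas a gate can put all of it there.

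## 6. Conclusions

We have determined, to leading order in the subradiant rate $s$, how much entanglement any Hamiltonian can sustain between two identical collectively decaying qubits. The smallest deficits are:

| | Steady states | Arbitrary drives (time average) |
|---|---|---|
| $1-f$ | $\sqrt{2s}$ | $\sqrt s$ |
| $1-C$ | $\sqrt{2Ks}$ | $\sqrt{2s}$ |

The last column is reached by a two-gate cycle, whose concurrence is close to one except during a fraction $O(\sqrt s)$ of the time. For close atoms in free space, the dipole-dipole interaction left out of [1] is strong enough to run this cycle with laser pulses alone, which leads to (24).

These statements hold within the master equation (8), for two-level atoms without measurement feedback. Reaching the limits uses strong control fields, and (24) assumes that the atoms can be addressed individually. We have not found the exact value of $\bar C$ at intermediate $\beta$, where the bounds in (1) differ, nor a closed form for the constant $K$ defined in (26).
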